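\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\unit}{\mathbf{e}}
\newcommand{\tO}{\mathsf{O}}
\newcommand{\tI}{\mathsf{I}}
\newcommand{\tJ}{\mathsf{J}}

\begin{document}

\begin{center}
{\Large\bf Stochastic stability, kink annihilation\\[1.5mm]
and the equilibrium density of cellular automaton 18}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
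\end{center}

\vspace{5mm}

\begin{center}
\textbf{Abstract}
\end{center}

\begin{quotation}
\noindent
We determine the zero-noise limit of elementary cellular automaton 18.
Let the cells make independent errors, with probabilities that may depend
on the neighborhood and lie between $a\eps$ and $\eps$ for a fixed $a>0$.
We prove that, as $\eps\to0$, all shift-invariant stationary measures
converge to
\[
 \mu_*=\tfrac12(\mu_{\mathrm{even}}+\mu_{\mathrm{odd}}),
\]
where each summand places independent fair bits on one parity class and
zeros on the other. Thus the density of ones tends to $1/4$ and the density
of kinks tends to zero. This establishes, for the noisy automaton, the
equilibrium suggested by the work of Wolfram, Grassberger and Lind.
The same limit holds for averages over $T$ steps from any shift-invariant
initial law, provided $\eps T\to\infty$. We also show that the stationary
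kink density divided by $\eps$ tends to infinity. The proof rests on an
inequality between the kink pairs created by the noise and the errors that
leave a detectable trace. The corresponding limit theorem without noise is
not proved here.
\end{quotation}

\tableofcontents

\section{\textbf{Introduction}}
\label{sec:intro}

This paper identifies the statistical equilibrium of elementary cellular
automaton 18 under weak noise. The automaton is the map $F$ on
$\{0,1\}^{\Z}$ given by
\begin{equation}\label{eq:F}
 F\eta(x)=
 \begin{cases}
 1,&\eta(x-1)\eta(x)\eta(x+1)\text{ is the word }001\text{ or }100,\\
 0,&\text{otherwise}.
 \end{cases}
\end{equation}
A \emph{kink} is a pair of consecutive ones at odd distance. On
configurations without kinks, $F$ is linear modulo $2$. It exchanges the
measures $\mu_{\mathrm{even}}$ and $\mu_{\mathrm{odd}}$ that put independent
fair bits on the indicated sites and zeros elsewhere. Their average $\mu_*$
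is therefore invariant, with density of ones $1/4$. There are many other
invariant measures. For instance, the periodic configuration
$\cdots11001100\cdots$ has kink density $1/2$, and none of its kinks ever
disappears. The equilibrium problem is to show that the dynamics selects
$\mu_*$.

The problem goes back to the first statistical studies of cellular automata.
Wolfram observed the limiting density $1/4$ \cite{Wolfram1983}. Grassberger
explained it by a spontaneous breaking of the parity symmetry, with kinks
that diffuse and annihilate in pairs \cite{Grassberger1983,Grassberger1984};
Lind formulated this picture as a conjecture \cite{Lind1984}. Numerical
support is given in \cite{BNR1990,HansonCrutchfield1992}. Jen related the
evolution to the linear rule and proved that a finite configuration
eventually has at most one kink \cite{Jen1990,Jen1991}. Eloranta and Nummelin
proved that a single kink in a random kink-free background performs a random
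walk \cite{EN1992}. Sabri\'e and T\"orm\"a described the words with at most
two kinks in the generic limit set \cite{SabrieTorma2026}. They also located
an error in the argument of \cite{Kurka2003} for the vanishing of the kink
density. None of these theorems identifies a limit measure when kinks have
positive density.

Noise gives a standard way to select among invariant measures. Marcovici,
Sablik and Taati proved ergodicity under noise for several classes, including
nilpotent, permutive and surjective automata \cite{MST2019}. Marsan and
Sablik studied zero-noise limits of stationary measures. They proved
stochastic stability for certain classes and showed that the property is
undecidable in general \cite{MarsanSablikA,MarsanSablikB}. Rule 18 is not
surjective, and no formula for its noisy stationary measures is available.
To our knowledge, it was not known that their kink density becomes small
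with the noise. We settle the equilibrium problem in this zero-noise form.

\subsection*{Main stability results}

Fix $0<a\le1$. For $0<\eps\le1/2$, choose a function
\[
 g:\{0,1\}^3\longrightarrow[a\eps,\eps].
\]
From a configuration $\eta$, compute $F\eta$ and then flip each site $x$
independently with probability $g(\eta(x-1),\eta(x),\eta(x+1))$. We call the
resulting Markov kernel $P$ an \emph{admissible perturbation of size $\eps$}.
Constant $g$ gives the usual symmetric noise. By compactness, $P$ has at
least one shift-invariant stationary measure. Write $\rho(\nu)$ for the
number of kinks per site under a shift-invariant probability measure $\nu$.

\medskip
\noindent
\textbf{The zero-noise limit.}
Let $\nu_\eps$ be any shift-invariant stationary measure of any admissible
perturbation of size $\eps$. Theorem~\ref{thm:main} gives, as $\eps\to0$,
\[
 \nu_\eps\longrightarrow\mu_*\ \text{weakly},\qquad
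 \nu_\eps(\eta(0)=1)\longrightarrow\frac14,\qquad
 \rho(\nu_\eps)\longrightarrow0.
\]
The limit does not depend on the relative sizes of the eight error
probabilities. Uniqueness of $\nu_\eps$ for fixed $\eps$ is neither assumed
nor claimed.

\medskip
\noindent
\textbf{Relaxation from an arbitrary initial law.}
Corollary~\ref{cor:time} gives
\[
 \frac1T\sum_{t=0}^{T-1}\nu_0P^t\longrightarrow\mu_*
 \qquad(\eps\to0,\ \eps T\to\infty),
\]
uniformly over shift-invariant initial laws $\nu_0$. The number $\eps T$
may tend to infinity as slowly as we please. The initial law may be
concentrated on the zero configuration or on periodic configurations with
permanent kinks.

\medskip
\noindent
\textbf{A lower bound for the kink density.}
Proposition~\ref{prop:lower} shows that $\rho(\nu_\eps)/\eps\to\infty$.
The exact order of $\rho(\nu_\eps)$ is left open.

\subsection*{Scope and method}

Our results require positive noise. They do not give the limit of $F^t\nu_0$
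for a Bernoulli measure $\nu_0$; see Problem~\ref{prob:noiseless}.

We cut a configuration into the tiles $00$, $10$ and $1$, and record the
first bit of each tile. These bits evolve linearly, except that the
annihilation of two kinks deletes a tile. An error inserts at most one tile.
In equilibrium, insertions and deletions have the same rate.

Call an error visible if it produces a word of bits that has conditional
probability zero in the limiting measure, given the bits to its right.
Linear evolution cannot remove such a word, and a deletion can remove at most
one. We make this precise by comparing lists of likely words at two times.
The result is that visible errors are no more frequent than surviving
insertions (Proposition~\ref{prop:balance}). On the part of the limit where
the bits are not independent and fair, every surviving insertion is visible,
and so is a positive density of further errors, unless they cause a deletion.
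On the remaining part, inserted tiles are almost surely deleted again. The
inequality therefore forces the first part to have measure zero.

Two ingredients come from earlier work. The passage from rule 18 to a linear
rule is due to Jen \cite{Jen1990,Jen1991} and was expressed by transducers in
\cite{HansonCrutchfield1992}. Lemma~\ref{lem:forced} uses the entropy
argument of Rudolph \cite{Rudolph1990} and of Host, Maass and Mart\'inez
\cite{HMM2003}; see also Einsiedler \cite{Einsiedler2005}. We prove both in
the form needed here.

\subsection*{Organization}

Section~\ref{sec:notation} fixes notation and states the classical entropy
facts. Section~\ref{sec:tiles} describes the action of the rule and of the
errors on tiles. Sections~\ref{sec:limit} and~\ref{sec:families} treat,
respectively, general limiting bit measures and independent fair bits.
The balance inequality is proved in Section~\ref{sec:balance}, and the main
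results in Section~\ref{sec:main}. Section~\ref{sec:problems} contains open
problems. Appendix~\ref{app:table} checks the transition table.

\section{\textbf{Notation and definitions}}
\label{sec:notation}

Bits and configurations are added modulo $2$. Intervals are intervals of
integers. Table~\ref{tab:notation} lists the recurring symbols.

\begin{table}[!htbp]
\centering
\small
\renewcommand{\arraystretch}{1.12}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.2\textwidth}
                  >{\raggedright\arraybackslash}p{0.76\textwidth}@{}}
\toprule
Symbol & Meaning\\
\midrule
$\zero$, $\unit$ & The zero sequence; the configuration whose only one is at
  the origin\\
$\Omega$ & Configurations $\eta$ such that every $F^j\eta$, $j\ge0$, has
  infinitely many ones in each half-line\\
$E_N$ & The event that a configuration vanishes on $[-N,N]$\\
$L$ & The linear rule $(Lb)_i=b_i+b_{i-1}$ on $\{0,1\}^{\Z}$\\
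$b_{\le q}$, $b_{[p,q]}$ & Restrictions of a sequence $b$\\
$\Lambda[w]$ & The mass of the word $w$ under a shift-invariant measure
  $\Lambda$\\
$\|\nu-\nu'\|_{\TV}$ & $\sup_B|\nu(B)-\nu'(B)|$, over Borel sets $B$\\
$H(\,\cdot\mid\cdot\,)$ & Conditional Shannon entropy\\
\bottomrule
\end{tabular}
\caption{Recurring symbols.}
\label{tab:notation}
\end{table}

\smallskip
\noindent\textbf{The set $\Omega$.}
This set is preserved by $F$, by shifts, and by changes at finitely many
sites. If $P$ is admissible, then $\nu P(\Omega)=1$ for every $\nu$: after
one noisy step, every finite word almost surely occurs infinitely often in
each half-line.

\smallskip
\noindent\textbf{Densities.}
The density of a shift-invariant random collection of points is the expected
number of its points at the origin. We use the elementary mass-transport
identity: a shift-equivariant bijection between two such collections
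preserves density, also when the points carry nonnegative weights.

\smallskip
\noindent\textbf{Entropy.}
Part (a) below is the ergodic decomposition of entropy. Part (b) combines the
Abramov--Rokhlin formula with the Rokhlin--Sinai description of the Pinsker
algebra.

\begin{lemma}[classical entropy facts {\cite{Glasner2003}}]\label{lem:entropy}
Let $\Lambda$ be a shift-invariant probability measure on $\{0,1\}^{\Z}$,
with entropy $h$.
\begin{enumerate}
\item[(a)] Let $S$ preserve $\Lambda$, let $\mathcal I$ be its algebra of
invariant sets, and let $\alpha$ be a finite partition. Put
$\alpha_t=\bigvee_{0\le s<t}S^{-s}\alpha$. Then $H(\alpha_t)/t$ and
$H(\alpha_t\mid\mathcal I)/t$ have the same limit.
\item[(b)] If $\mathcal A$ is a shift-invariant $\sigma$-algebra and
$H(b_{[1,t]}\mid\mathcal A)/t\to h$, then every set in $\mathcal A$ is,
modulo null sets, determined by $b_{\le q}$ for every $q$.
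\end{enumerate}
\end{lemma}

\section{\textbf{Tiles and the linear rule}}
\label{sec:tiles}

\begin{definition}
Let $\eta\in\Omega$. A site $c$ is a \emph{cut} if the first one of $\eta$ in
$[c,\infty)$ is at even distance from $c$. List the cuts from right to left,
so that $c_i<c_{i-1}$. The \emph{tile} with index $i$ is $[c_i,c_{i-1})$, and
its \emph{bit} is $b_i=\eta(c_i)$.
\end{definition}

Every one is a cut, and at least one of any two adjacent sites is a cut.
Each tile carries one of the words
\[
 \tO=00,\qquad \tI=10,\qquad \tJ=1.
\]
The tiles $\tJ$ are exactly the left ends of kinks. This is the only
partition of $\eta$ into these three words, since every one must begin a
word, and the last letter of a word determines its length. The cuts in
$[x,\infty)$ depend only on the restriction of $\eta$ to $[x,\infty)$.

We attach a \emph{state} $\chi(c)\in\{0,1,2\}$ to each cut. Put $\chi(c)=0$
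if $\eta(c)=0$. Otherwise let $r\ge c$ be the first site at which the word
$100$ begins, and put $\chi(c)=1$ if $r-c$ is even and $\chi(c)=2$ if it is
odd. The site $r$ exists because $\eta\in\Omega$. The cuts and states in a
bounded window are locally constant functions on $\Omega$.

\begin{lemma}[the deterministic half-step]\label{lem:step}
For a cut $c$ of $\eta\in\Omega$, put $c'=c$ if $\chi(c)=2$, and $c'=c+1$
otherwise.
\begin{enumerate}
\item[(a)] The map $c\mapsto c'$ is nondecreasing and onto the cuts of
$F\eta$. The word of $F\eta$ on $[c_i',c_{i-1}')$ and the state $\chi(c_i)$
are given by the following table, whose columns specify tile $i$:
\begin{equation}\label{eq:table}
 \begin{array}{c|ccc}
 \chi(c_{i-1})&\tO&\tI&\tJ\\ \hline
 0&(\tO,0)&(\tI,1)&(\tJ,1)\\
 1&(\tI,0)&(\tO,1)&(\tO,2)\\
 2&(\tJ,0)&(\tO,2)&(\varnothing,1).
 \end{array}
\end{equation}
\item[(b)] Call tile $i$ \emph{deleted} if $c_i'=c_{i-1}'$. If it is not
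deleted, then $F\eta(c_i')=b_i+b_{i-1}$.
\item[(c)] The restriction of $\eta$ to $[c,\infty)$ determines $c'$ and the
restriction of $F\eta$ to $[c',\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The nine entries are checked in Appendix~\ref{app:table}. They partition
$F\eta$ into the words $\tO,\tI,\tJ$, so (a) follows from uniqueness of this
partition. Part (b) is read from the table, since $b_{i-1}=0$ exactly when
$\chi(c_{i-1})=0$. For (c), the sites $x>c$ have their neighborhoods in
$[c,\infty)$. If $c'=c$, then $\eta(c)=1$ and hence $F\eta(c)=0$.
\end{proof}

Next let $\zeta,\zeta'\in\Omega$, where $\zeta'$ is thought of as $\zeta$
with errors. For a cut $c$ of $\zeta$, let $c^\sharp\in\{c-1,c\}$ be the
largest cut of $\zeta'$ not exceeding $c$. This map is nondecreasing. A tile
$[c,d)$ of $\zeta$ is \emph{deleted} if $c^\sharp=d^\sharp$. A cut of
$\zeta'$ is \emph{inserted} if it is not of the form $c^\sharp$. In either
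half-step, the position of a deletion is the common image of the two cuts.

\begin{lemma}[the error half-step]\label{lem:error}
\begin{enumerate}
\item[(a)] Only a tile $\tJ$ can be deleted. If $y$ is inserted, then $y$ is
not a cut of $\zeta$, and $\zeta(y)=0$, $\zeta'(y)=1$.
\item[(b)] Let $c$ be a cut of $\zeta$, and suppose that $\zeta'=\zeta$ at
$c-1$ and at $c$. If the tile immediately to the left of $c$ is not deleted,
then $\zeta'(c^\sharp)=\zeta(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a deleted tile, $d-1\le d^\sharp=c^\sharp\le c$, so its length is
one. An inserted cut $y$ is not a cut of $\zeta$, since otherwise
$y^\sharp=y$. Thus $\zeta(y)=0$ and $y+1$ is a cut of $\zeta$. As
$(y+1)^\sharp\ne y$, both $y$ and $y+1$ are cuts of $\zeta'$. Hence
$\zeta'(y)=1$.

(b) Only the case $c^\sharp=c-1$ needs proof. Then $\zeta(c)=\zeta'(c)=0$.
If $\zeta(c-1)=1$, the tile $[c-1,c)$ would be deleted. Therefore
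$\zeta'(c-1)=\zeta(c-1)=0$.
\end{proof}

\section{\textbf{Limiting measures and forced bits}}
\label{sec:limit}

From here through Section~\ref{sec:balance}, $\eps$ tends to zero along a
sequence. For each $\eps$ we have an admissible perturbation $P$ and a
shift-invariant probability measure $\nu$, and we assume
\begin{equation}\label{eq:setting}
 \nu(\Omega)=1,\qquad \|\nu P-\nu\|_{\TV}=o(\eps),\qquad
 \nu\to\mu\ \text{weakly},\qquad g/\eps\to\bar g.
\end{equation}
We write $\bar g(\eta)=\bar g(\eta(-1),\eta(0),\eta(1))$, so that
$a\le\bar g\le1$. The measure $\mu$ is invariant under the shift and under
$F$.

\subsection{The bit measure}

For a finite shift-invariant measure $\nu$ on $\Omega$, define
\[
 \Lambda_\nu(B)=\nu(0\text{ is a cut and }b\in B),
\]
where the cuts are indexed by $c_0=0$. This is a finite shift-invariant
measure on bit sequences. Put
\[
 \Lambda=\Lambda_{\mu|_\Omega}+\tfrac12\mu(\{\zero\})\,\delta_{\zero}.
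\]

\begin{lemma}\label{lem:bitmeasure}
\begin{enumerate}
\item[(a)] We have $\mu(\Omega\cup\{\zero\})=1$. For $\mu$-almost every
$\eta\in\Omega$, no tile is deleted along the $F$-orbit of $\eta$.
\item[(b)] The measure $\Lambda$ is invariant under $L$.
\item[(c)] For every word $w$, $\Lambda_\nu[w]\to\Lambda[w]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Poincar\'e recurrence, each $F^j\eta$ is almost surely either zero or has
infinitely many ones in each half-line. The set $F^{-j}\{\zero\}$ contains
$\zero$ and has the same measure as $\{\zero\}$. This proves the first
assertion, and shows that $\mu|_\Omega$ is $F$-invariant. By
Lemma~\ref{lem:step}, applying $F$ lowers the density of cuts by the density
of deletions. The latter must therefore vanish. The map $c\mapsto c'$ is then
almost surely a bijection, and it acts on bits by $L$. This gives (a) and (b).

On $E_N$, $N\ge1$, exactly one of the sites $0,1$ is a cut. Shift invariance
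gives
\[
 \bigl|\nu(E_N,\ 0\text{ is a cut})-\tfrac12\nu(E_N)\bigr|
 \le\nu(E_{N-1}\setminus E_{N+1}).
\]
Consequently,
\begin{equation}\label{eq:half}
 \lim_{N\to\infty}\limsup_{\eps\to0}
 \bigl|\nu(E_N,\ 0\text{ is a cut})-\tfrac12\mu(\{\zero\})\bigr|=0.
\end{equation}
For large $N$, all bits in a fixed range of indices vanish on $E_N$. On the
complement of $E_N$, which is open and closed, the limit measure is carried
by $\Omega$. There the event defining $\Lambda_\nu[w]$ is locally constant,
so its probability converges. Letting $N\to\infty$ proves (c).
\end{proof}

The proof of \eqref{eq:half} applies to any shift-invariant measures on
$\Omega$ that converge to $\mu$.

\subsection{Forced bits and visible modifications}

Let $p_i(b)$ be the conditional probability under $\Lambda$, given $b_{<i}$,
that bit $i$ takes the value $b_i$. Put
\[
 \Phi(b)=\{i\in\Z:p_i(b)=1\}.
\]
The indices in $\Phi(b)$, and the corresponding tiles, are \emph{forced}.

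\begin{lemma}[the forced-or-fair alternative]\label{lem:forced}
For $\Lambda$-almost every $b$ and every $i$, we have
$p_i(Lb)=p_i(b)\in\{1/2,1\}$. For every $q$, the set $\Phi(b)$ is almost
surely determined by $b_{\le q}$. Conditionally on $\Phi=\varnothing$, if
this event has positive measure, the bits are independent and fair.
\end{lemma}

\begin{proof}
Normalize $\Lambda$, and write $b'=Lb$. Given $b_{<i}$, the bits $b_i$ and
$b_i'$ determine each other. By $L$-invariance,
\[
 H(b_i'\mid b_{<i})=H(b_i\mid b_{<i})=H(b_i'\mid b'_{<i}).
\]
Since $b'_{<i}$ is a function of $b_{<i}$, the two conditional laws of $b_i'$
agree. Thus $p_i\circ L=p_i$.

Let $\mathcal I$ be the algebra of $L$-invariant sets. It is shift-invariant.
The bits $(L^sb)_0$, $0\le s<t$, generate the same partition as
$b_{[1-t,0]}$. Lemma~\ref{lem:entropy}(a), with $S=L$, shows that
$\mathcal I$ satisfies the hypothesis of Lemma~\ref{lem:entropy}(b).
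Hence every $p_i$ is almost surely a function of $b_{\le q}$, for every $q$.

Take $q=i-1$. If both values of bit $i$ have positive conditional
probability, these two probabilities must coincide. So $p_i\in\{1/2,1\}$.
Finally, the event $\Phi=\varnothing$ is determined by $b_{<i}$ for each $i$.
Conditioning on it leaves all the conditional probabilities equal to $1/2$.
\end{proof}

\begin{definition}\label{def:visible}
A sequence $b'$ is \emph{visible from} $b$ if there are $q<r$ such that
$b'_{\le q}=b_{\le q}$ and
\begin{equation}\label{eq:visible}
 \lim_{m\to\infty}\frac{\Lambda[b'_{[-m,r]}]}{\Lambda[b_{[-m,q]}]}=0.
\end{equation}
\end{definition}

Condition \eqref{eq:visible} remains true if $q$ is decreased or $r$ is
increased. For almost every $b$ the denominators are positive, and by
martingale convergence the limit is the conditional probability of the word
$b'_{[q+1,r]}$ given $b_{\le q}$. This holds simultaneously for all $q$, $r$
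and all words.

\begin{lemma}[two visible modifications]\label{lem:visible}
For $\Lambda$-almost every $b\ne\zero$, a sequence $b'$ that agrees with $b$
at all sufficiently negative indices is visible from $b$ in each of the
following cases:
\begin{enumerate}
\item[(a)] the least index at which $b'$ and $b$ differ belongs to $\Phi(b)$;
\item[(b)] $\Phi(b)\ne\varnothing$, and $b'_{i+1}=b_i$ for all sufficiently
large $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definition of $\Phi$. For (b), there are countably
many choices of $q<r$ and of a word $v$ such that
\[
 b'_{\le q}=b_{\le q},\qquad b'_{[q+1,r]}=v,\qquad
 b'_{i+1}=b_i\quad(i\ge r).
\]
Fix one choice, so that $b'$ is a function of $b$. Let $Q$ be the conditional
law of $b$ given $b_{\le q}$. By Lemma~\ref{lem:forced}, $\Phi$ is
$Q$-almost surely constant. A word on $[q+1,i]$ of positive $Q$-probability
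has exactly one possible next bit if $i+1\in\Phi$, and two equally likely
next bits otherwise.

Let $B_i$ be the event that the word $b'_{[q+1,i]}$ has positive
$Q$-probability. These events decrease, and $B_i$ is determined by $b_{<i}$.
If $b'$ is not visible, all of them occur.

Suppose first that $\varnothing\ne\Phi\ne\Z$. By Poincar\'e recurrence, there
are infinitely many $i\ge r$ with $i\notin\Phi$ and $i+1\in\Phi$. At such an
index, $B_{i+1}$ requires the bit $b'_{i+1}=b_i$ to take a value determined by
$b_{<i}$. This bit is conditionally fair, so $Q(B_{i+1})\le Q(B_i)/2$.
Hence $Q(\bigcap_iB_i)=0$.

If $\Phi=\Z$, then $Q$ is a point mass, and the events $B_i$ force $b'=b$.
Thus $b$ is eventually constant, and by recurrence it is almost surely
constant. The sequence of all ones has measure zero, because $L$ preserves
$\Lambda$ and maps both constant sequences to $\zero$.
\end{proof}

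\section{\textbf{Extinction of families and annihilation of kinks}}
\label{sec:families}

If $(Lb)_i=1$, exactly one of $b_i,b_{i-1}$ equals one. We call it the
\emph{parent} of that one of $Lb$. Iteration defines ancestors and
descendants. The parent map is nondecreasing, and the descendants at time $t$
of a one at index $i$ lie in $[i,i+t]$.

\begin{lemma}[extinction]\label{lem:extinction}
Let the bits of $b$ be independent and fair. Given $b_0=1$, the probability
that this one has a descendant at time $t$ is at least $1/(t+1)$, and tends
to zero as $t\to\infty$.
\end{lemma}

\begin{proof}
The ones of $b$ and of $L^tb$ both have density $1/2$. By mass transport, the
expected number of descendants is one. As there are at most $t+1$ of them,
the lower bound follows.

Group the ones of $L^tb$ into \emph{families} according to their ancestor in
$b$. Each family is a finite block of consecutive ones. The density $d_t$ of
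families is nonincreasing, and we must show that it tends to zero.
The \emph{frame} of a family is $[p,q]$, where $p$ and $q$ are the nearest
ones outside it on the two sides. Each integer belongs to at most two of the
intervals $(p,q]$. Thus, for any $h\ge1$, the families with $q-p\ge h$ have
density at most $2/h$.

The event that $[p,q]$ is a frame at time $t$ is determined by
$b_{[p-t,q]}$. The formula for $(L^tb)_i$ contains both $b_i$ and $b_{i-t}$
with coefficient one. Given $b_{[p-t,q]}$, the bits of $L^tb$ outside $[p,q]$
are therefore independent and fair.

Let $h$ be a power of two, and suppose that $q-p<h$. With conditional
probability at least $4^{-h}$, the sequence $L^tb$ is $h$-periodic on
$[p-h,q+h]$. Since $(L^hv)_i=v_i+v_{i-h}$, the sequence $L^{t+h}b$ then
vanishes on $[p,q+h]$, and the family has died out. Hence
\[
 d_t-d_{t+h}\ge4^{-h}(d_t-2/h).
\]
Let $t\to\infty$ and then $h\to\infty$.
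\end{proof}

\begin{lemma}[kinks separate families]\label{lem:separate}
Let $\zeta\in\Omega$ have bit sequence $b$ and tiles $\tJ$ with indices
$i<i'$. Let $S$ be the set of ones of $b$ in $[i,i')$. Suppose that the first
$t$ applications of $F$ delete no tile.
\begin{enumerate}
\item[(a)] The set $S$ has a descendant at time $t$.
\item[(b)] If $\zeta$ has no other tile $\tJ$ and the next application of $F$
deletes a tile, then $S$ has no descendant at time $t+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the absence of deletions, tiles keep their indices and bits evolve by $L$.
Consider a tile $\tJ$ with index $k$ in \eqref{eq:table}. If it is read in
state $0$, its image is $\tJ$; put $k^+=k$. If it is read in state $1$, the
state becomes $2$ and stays so through the following tiles $\tI$. There being
no deletion, the next tile is $\tO$, and its image is $\tJ$. Call its index
$k^+$. In this case $Lb$ vanishes on $[k,k^+)$.

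In both cases, a one of $Lb$ has index at least $k^+$ exactly when its parent
has index at least $k$. The map $k\mapsto k^+$ is an increasing bijection
between the old and new tiles $\tJ$. By induction, $F^t\zeta$ has tiles $\tJ$
with indices $i_t<i_t'$ such that the descendants of $S$ are precisely the
ones in $[i_t,i_t')$. The one at $i_t$ proves (a).

In (b), the deletion requires tile $i_t$ to be read in state $1$ and all
tiles between $i_t$ and $i_t'$ to be $\tI$. Then $L^tb$ equals one on
$[i_t-1,i_t']$, and $L^{t+1}b$ vanishes on $[i_t,i_t']$.
\end{proof}

\section{\textbf{The balance inequality}}
\label{sec:balance}

For a configuration $\eta$ and $j\ge0$, put
\[
 \eta^{[j]}=F^j(F\eta+\unit).
\]
This is the state $j$ steps after a single error at the origin. It agrees
with $F^{j+1}\eta$ outside $[-j,j]$. If $\eta\in\Omega$, the two sets of cuts
differ at finitely many sites. Let $k_j(\eta)$ be the net number of cuts
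gained by $\eta^{[j]}$. Index both sets of cuts so that they agree far to the
right, and let $b$ and $b'$ be the bit sequences of $F^{j+1}\eta$ and
$\eta^{[j]}$. Then
\begin{equation}\label{eq:tails}
 b'_i=b_i\quad(i\ll0),\qquad b'_{i+k_j}=b_i\quad(i\gg0).
\end{equation}
Put $V_j(\eta)=1$ if $b'$ is visible from $b$, and $V_j(\eta)=0$ otherwise.
For the zero configuration we set
\[
 k_j(\zero)=\tfrac12,\qquad V_j(\zero)=1.
\]

By Lemma~\ref{lem:bitmeasure}(a), for $\mu$-almost every $\eta\in\Omega$ the
unperturbed orbit has no deletions. Thus $k_j$ is the number of insertions
minus the number of deletions along the perturbed orbit, including its error
half-step. By Lemma~\ref{lem:error}(a),
\[
 1\ge k_0\ge k_1\ge\cdots.
\]

\begin{proposition}[balance inequality]\label{prop:balance}
For every $K\ge1$,
\[
 \sum_{j=0}^{K-1}\int\bar g\,V_j\,d\mu
 \le\sum_{j=0}^{K-1}\int\bar g\,k_j\,d\mu.
\]
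\end{proposition}

We fix $K$ for the rest of the section. All auxiliary parameters are held
fixed as $\eps\to0$.

\subsection{Marks and deletions}

Let $\eta_0$ have law $\nu$. Let $U_{t,x}$, for $1\le t\le K$ and $x\in\Z$,
be independent uniform variables on $[0,1]$, independent of $\eta_0$. Obtain
$\eta_t$ from $F\eta_{t-1}$ by flipping $x$ when
\[
 U_{t,x}\le g(\eta_{t-1}(x-1),\eta_{t-1}(x),\eta_{t-1}(x+1)).
\]
Call $(t,x)$ a \emph{mark} if $U_{t,x}\le\eps$. Errors occur only at marks.
Distances to marks are spatial distances, regardless of time. Composing the
$2K$ half-steps of Section~\ref{sec:tiles} sends each cut $c$ of $\eta_0$ to
a cut $G(c)$ of $\eta_K$. All its intermediate images, and $G(c)$ itself, lie
within distance $K$ of $c$.

Write $\E_t$ for expectation conditional on a mark at $(t,0)$, and put
$j=K-t$. Under this conditioning, the probability of another mark in a given
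bounded window tends to zero. Hence $(\eta_0,\ldots,\eta_K)$ converges in law
to the following \emph{one-error process}. It starts with law $\mu$ and
follows $F$, except that at time $t$ the origin is flipped with probability
$\bar g(\eta)$, where $\eta$ is its state at time $t-1$. This $\eta$ has law
$\mu$, and if the flip occurs the final state is $\eta^{[j]}$. By Skorokhod's
theorem we may treat this convergence as almost sure when we evaluate limits
of expectations.

Let $\delta_\ell$ be the density of deletions, over all $2K$ half-steps, that
have no mark within distance $\ell$.

\begin{lemma}[deletions far from marks]\label{lem:delta}
We have
\[
 \limsup_{\ell\to\infty}\limsup_{\eps\to0}\frac{\delta_\ell}{\eps}
 \le\sum_{j=0}^{K-1}\int\bar g\,k_j\,d\mu.
\]
\end{lemma}

\begin{proof}
The densities of insertions and deletions differ by the change in the density
of cuts. This is $o(\eps)$, because
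$\|\nu P^K-\nu\|_{\TV}\le K\|\nu P-\nu\|_{\TV}$. Insertions occur only at
marks. For a mark at $(t,0)$, let $I$ be the indicator of an insertion there.
Let $D_\ell$ be the number of deletions within distance $\ell$ of the origin
if there is no other mark within distance $2\ell$, and let $D_\ell=0$
otherwise. No deletion is counted in this way by two marks. Therefore
\[
 \delta_\ell\le\eps\sum_{t=1}^K\E_t(I-D_\ell)+o(\eps).
\]

Pass to the one-error process. On the event $\eta\in\Omega$, all its
configurations lie in $\Omega$, where cuts and states are locally constant.
For fixed $\ell$, bounded convergence applies. The limit of $I-D_\ell$ is
zero if there is no flip. If there is a flip, this limit decreases to
$k_j(\eta)$ as $\ell\to\infty$. The resulting contribution is
$\int_\Omega\bar g\,k_j\,d\mu$.

On the event $\eta=\zero$, use $I-D_\ell\le I$. An insertion requires an
error at a site that is not a cut of $F\eta_{t-1}$. For every $N$, the upper
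limit of this contribution is thus at most
\[
 \bar g(\zero)\limsup_{\eps\to0}
 \mathbb P(F\eta_{t-1}\in E_N,\ 0\text{ is not a cut of }F\eta_{t-1}).
\]
Here we used the independence of $\eta_{t-1}$ and $U_{t,0}$. The law of
$F\eta_{t-1}$ tends to $\mu$. By \eqref{eq:half}, the last bound tends to
$\frac12\bar g(\zero)\mu(\{\zero\})$ as $N\to\infty$, which agrees with our
definition of $k_j(\zero)$.
\end{proof}

\subsection{Lists of likely words}

Fix $n\ge1$ and $\theta>0$. For a cut $c=c_0$ of $\eta\in\Omega$, put
\[
 R(\eta,c)=(\eta(c+x))_{x\ge0},\qquad W(\eta,c)=b_1\cdots b_n.
\]
Thus $R$ is the configuration from the cut onward, and $W$ records the $n$
tiles to its left. A \emph{list rule} is a measurable assignment of a set
$A(R)\subseteq\{0,1\}^n$ to each $R$. Its \emph{cost} at a cut is
\[
 \theta\,\#A(R)+\mathbf1_{\{W\notin A(R)\}}.
\]
The cost at a site that is not a cut is zero. Whether the origin is a cut is
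determined by $R$. The expected cost at the origin under $\nu$ is therefore
minimized by
\begin{equation}\label{eq:list}
 A(R)=\{w:\nu(W=w\mid R)>\theta\}.
\end{equation}
From now on $A$ denotes this rule, which depends on $\eps$. Its expected cost
$C$ satisfies $C\le\theta2^n$, by comparison with the list of all words.

Call a cut $y$ of $\eta_K$ \emph{exposed} if there is a mark within distance
$2n$ of $y$ and $W(\eta_K,y)\notin A(R(\eta_K,y))$. Let $\gamma$ be the
density of exposed cuts.

\begin{lemma}[comparison of lists]\label{lem:lists}
For $\ell\ge1$, put $M=\ell+2n+K+2$. Then
\[
 \gamma\le(2M+1)K\theta2^n\eps+(1+\theta2^n)(n+1)\delta_\ell+o(\eps).
\]
\end{lemma}

\begin{proof}
A cut $c$ of $\eta_0$ is \emph{quiet} if there is no mark within distance
$M$ of it. It is \emph{regular} if it is quiet and none of the $n+1$ tiles to
its left is deleted during the $2K$ half-steps. Near a quiet cut there are no
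insertions, so these tiles stay consecutive until the first such deletion.

That deletion has no mark within distance $\ell$. A given deletion is the
first one for at most $n+1$ quiet cuts. Indeed, just before it, the images of
those cuts are distinct and are among the $n+1$ cuts to the right of the
deleted tile. Hence
\begin{equation}\label{eq:irregular}
 \mathbb P(0\text{ is a quiet cut that is not regular})\le(n+1)\delta_\ell.
\end{equation}

We now pull the rule $A$ back to time zero. Suppose that $0$ is a cut of
$\eta_0$, and let $U^+=(U_{t,x})_{x>M}$. From $R(\eta_0,0)$ and $U^+$, follow
the cut and the configuration to its right for $K$ steps, as follows. Apply
Lemma~\ref{lem:step}(c), and then make the prescribed errors at the sites
$x>M$ only. If the current site has ceased to be a cut, move it one step to
the left and write a zero there. Let $\widetilde R$ be the final
configuration, read from the final cut. Let $\beta_t$ be the value at the cut
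at time $t$, and define bijections of $\{0,1\}^n$ by
\[
 S_t(w_1,\ldots,w_n)=(w_1+\beta_t,\ w_2+w_1,\ \ldots,\ w_n+w_{n-1}).
\]
Put $S=S_{K-1}\circ\cdots\circ S_0$ and
\[
 \widetilde A=S^{-1}\bigl(A(\widetilde R)\bigr).
\]
This list depends only on $R(\eta_0,0)$ and $U^+$. Let $\widetilde c$ be its
cost at the origin.

If the cut is regular, Lemmas~\ref{lem:step}(b) and~\ref{lem:error}(b) show,
one half-step at a time, that this construction agrees with the actual
process. In particular,
\[
 R(\eta_K,G(0))=\widetilde R,\qquad W(\eta_K,G(0))=S\,W(\eta_0,0).
\]
Thus $\widetilde c$ equals the cost of $A$ at the cut $G(0)$ of $\eta_K$.
The map $G$ is injective on regular cuts, since the first tile to the left of
each survives. Their images have no mark within distance $M-K>2n$, so they
are not exposed. Each exposed cut has cost at least one. The expected cost of
$A$ under $\nu P^K$ is $C+o(\eps)$, and mass transport gives
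\begin{equation}\label{eq:upper}
 \E[\widetilde c\,;\ 0\text{ is regular}]+\gamma\le C+o(\eps).
\end{equation}

On the other hand, $U^+$ is independent of $\eta_0$. For each value of $U^+$,
$\widetilde A$ is a list rule, so $\E\widetilde c\ge C$. The marks in
$[-M,M]$ are independent of $\widetilde c$. Consequently,
\begin{equation}\label{eq:lower}
 \E[\widetilde c\,;\ 0\text{ is quiet}]\ge\bigl(1-(2M+1)K\eps\bigr)C.
\end{equation}
Since $\widetilde c\le1+\theta2^n$ and $C\le\theta2^n$, the lemma follows
from \eqref{eq:irregular}--\eqref{eq:lower}.
\end{proof}

\subsection{Visible errors expose cuts}

Suppose that $\eta\in\Omega$ and $V_j(\eta)=1$, where $j<K$. We can choose
$q<r$ in Definition~\ref{def:visible} so that the cuts of $\eta^{[j]}$ with
these indices satisfy $c_q>K$ and $c_r\le0$. Let $s_j(\eta)$ be the least
possible value of $r-q$. Put $s_j(\eta)=\infty$ if $V_j(\eta)=0$, and
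$s_j(\zero)=K$. These numbers do not depend on $n$ or $\theta$.

\begin{lemma}[a lower bound for exposed cuts]\label{lem:gamma}
For every $n\ge1$ and $\theta>0$,
\[
 \liminf_{\eps\to0}\frac\gamma\eps
 \ge\sum_{j=0}^{K-1}\int\bar g\,(n-s_j)^+\,d\mu.
\]
\end{lemma}

\begin{proof}
Fix $\vartheta>0$ and $m\ge1$. At a cut, let $u=b_{[1-m,0]}$; this word is
determined by $R$. Define
\[
 Z(u)=\{w\in\{0,1\}^n:\Lambda[uw]<\vartheta\theta\,\Lambda[u]\}.
\]
Call the cut \emph{exceptional} if $A(R)\cap Z(u)\ne\varnothing$. This
property depends only on $R$. By \eqref{eq:list} and
Lemma~\ref{lem:bitmeasure}(c),
\begin{equation}\label{eq:exceptional}
 \nu(0\text{ is an exceptional cut})
 \le\frac1\theta\sum_u\sum_{w\in Z(u)}\Lambda_\nu[uw]
 \le2^n\vartheta+o(1).
\end{equation}
The same bound holds for $\nu P^K$.

For $\zeta\in\Omega$, let $N_m(\zeta)$ count the cuts in $(K,2n]$ at which
$W\in Z(u)$. If $(t,0)$ is a mark, every cut counted by $N_m(\eta_K)$ is
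exposed or exceptional. For $y>K$, the restriction of $\eta_K$ to
$[y,\infty)$ is independent of $U_{t,0}$. Thus \eqref{eq:exceptional} also
bounds the probability that $y$ is exceptional, given the mark. Sum over
marks and use mass transport. Counting a cut more than once requires two
marks within distance $2n$ of it, which contributes $O(\eps^2)$. We obtain
\begin{equation}\label{eq:gammaN}
 \frac\gamma\eps\ge\sum_{t=1}^K\E_tN_m(\eta_K)-2nK2^n\vartheta-o(1).
\end{equation}

The function $N_m$ does not depend on $\eps$, so we may pass to the one-error
process. Suppose that its flip occurs. If $\eta\in\Omega$, then $N_m$ is
constant near $\eta^{[j]}$. When $V_j(\eta)=1$, choose $q,r$ attaining
$s_j(\eta)$. The cuts with indices in $[r-n,q]$ lie in $(K,2n]$, because
tiles have length at most two. By \eqref{eq:visible}, each of them is counted
by $N_m(\eta^{[j]})$ for all large $m$. Hence
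\[
 \liminf_{m\to\infty}N_m(\eta^{[j]})\ge(n-s_j(\eta))^+.
\]

If $\eta=\zero$, we may assume $\mu(\{\zero\})>0$. The rightmost one of
$F^j\unit$ is at $j$. In any $\zeta\in\Omega$ sufficiently close to
$F^j\unit$, every cut in $(K,2n]$ therefore has $u=0^m$ and $W\ne0^n$.
There are at least $n-K$ such cuts. For $w\ne0^n$, recurrence gives
$\Lambda[0^mw]\to0$, whereas $\Lambda[0^m]\ge\mu(\{\zero\})/2$. So for large
$m$ all these cuts are counted by $N_m(\zeta)$.

Apply Fatou's lemma in \eqref{eq:gammaN}, first as $\eps\to0$ and then as
$m\to\infty$. Finally let $\vartheta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:balance}]
Divide Lemma~\ref{lem:lists} by $\eps$ and use Lemma~\ref{lem:gamma}.
Let $\eps\to0$, then $\theta\to0$, and then $\ell\to\infty$. Since $M$ does
not depend on $\theta$, Lemma~\ref{lem:delta} gives
\[
 \sum_{j=0}^{K-1}\int\bar g\,(n-s_j)^+\,d\mu
 \le(n+1)\sum_{j=0}^{K-1}\int\bar g\,k_j\,d\mu.
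\]
Divide by $n+1$. As $n\to\infty$, the functions $(n-s_j)^+/(n+1)$ converge
boundedly to $V_j$.
\end{proof}

\section{\textbf{Stochastic stability and its consequences}}
\label{sec:main}

\begin{theorem}[the zero-noise limit of rule 18]\label{thm:main}
Fix $0<a\le1$, and let $\eps\to0$ along a sequence. Let $P_\eps$ be
admissible perturbations of size $\eps$, and let $\nu_\eps$ be
shift-invariant probability measures with
\[
 \|\nu_\eps P_\eps-\nu_\eps\|_{\TV}=o(\eps).
\]
Then $\nu_\eps\to\mu_*$ weakly. In particular,
$\nu_\eps(\eta(0)=1)\to1/4$ and $\rho(\nu_\eps)\to0$. This applies to all
shift-invariant stationary measures.
\end{theorem}

\begin{proof}
Replacing $\nu_\eps$ by $\nu_\eps P_\eps$ preserves the hypothesis and the
weak limit points. By compactness we may then assume \eqref{eq:setting}, and
must prove $\mu=\mu_*$. We estimate $V_j-k_j$ for $\mu$-almost every $\eta$.
At $\eta=\zero$ it equals $1/2$. For $\eta\in\Omega$, put $\zeta=F\eta$, and
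let $\Phi$ be the forced set of its bit sequence. By
Lemmas~\ref{lem:bitmeasure} and~\ref{lem:forced}, every $F^j\zeta$ has the
same forced set.

Suppose that $\Phi\ne\varnothing$. If $k_j=1$, then $V_j=1$ by
\eqref{eq:tails} and Lemma~\ref{lem:visible}(b). Thus $V_j-k_j\ge0$ in all
cases. Let $D$ be the event that $\eta\in\Omega$ and the origin is the cut
$c_i$ of a forced tile of $\zeta$. We claim that
\begin{equation}\label{eq:strict}
 V_j-k_j\ge1\quad\text{on }D.
\end{equation}
An error at a cut inserts nothing, by Lemma~\ref{lem:error}(a). If it is
followed by a deletion up to time $j$, then $k_j\le-1$ and
\eqref{eq:strict} holds. Suppose that there is no deletion. The tiles with
indices below $i$ are unchanged by the error. If tile $i$ is $\tO$ or $\tI$,
the error exchanges these two words. If it is $\tJ$, its cut moves to $-1$;
here $\zeta(-1)=0$, since otherwise the next tile would be deleted. In each
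case $i$ is the least index whose bit changes. The map $L$ preserves the
least index at which two sequences differ. Lemma~\ref{lem:visible}(a) now
gives $V_j=1$, proving \eqref{eq:strict}.

Suppose next that $\Phi=\varnothing$. Then the bits of $\zeta$ are
independent and fair. Replacing a fixed finite block of them by a fixed word,
of any length, gives a law absolutely continuous with respect to that of
independent fair bits. There are countably many such replacements. Hence, by
Lemma~\ref{lem:extinction}, every one in the bit sequence of $\zeta+\unit$
almost surely has finitely many descendants. If $k_0=1$, then $\zeta+\unit$
has two more tiles $\tJ$ than $\zeta$ between distant common cuts.
Lemma~\ref{lem:separate}(a) shows that a deletion eventually occurs.
Therefore
\[
 r_j:=\mu(\eta\in\Omega,\ \Phi=\varnothing,\ k_j=1)\longrightarrow0.
\]
On $\{\Phi=\varnothing\}$ we have $V_j-k_j\ge-\mathbf1_{\{k_j=1\}}$.

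Insert these estimates in Proposition~\ref{prop:balance}. Since
$a\le\bar g\le1$,
\[
 a\Bigl(\tfrac12\mu(\{\zero\})+\mu(D)\Bigr)\le\frac1K\sum_{j=0}^{K-1}r_j .
\]
Letting $K\to\infty$ gives $\mu(\{\zero\})=\mu(D)=0$. So there are almost
surely no forced tiles, and the bits are independent and fair under the
normalization of $\Lambda$.

Almost every orbit under $\mu$ has no deletions. Lemmas~\ref{lem:extinction}
and~\ref{lem:separate}(a) therefore exclude two kinks, and shift invariance
excludes exactly one. All tiles have length two, so the cuts form a parity
class. Each class has probability $1/2$ by shift invariance. The
configuration consists of independent fair bits on that class and zeros on
the other. Thus $\mu=\mu_*$.

Finally, kinks of length greater than $N$ have density at most $1/N$ under
any shift-invariant measure. The density of the others is the expectation of
a continuous function that vanishes $\mu_*$-almost surely. Hence
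$\rho(\nu_\eps)\to0$.
\end{proof}

\begin{corollary}[time averages and large rings]\label{cor:time}
Let $f$ be a function of finitely many sites, and let $P_\eps$ be admissible
perturbations.
\begin{enumerate}
\item[(a)] If $\eps\to0$ and $\eps T\to\infty$, then
\[
 \sup_{\nu_0}\left|\frac1T\sum_{t=0}^{T-1}\int f\,d(\nu_0P_\eps^t)
 -\int f\,d\mu_*\right|\longrightarrow0,
\]
where $\nu_0$ ranges over all shift-invariant probability measures.
\item[(b)] Let $\pi_{\eps,N}$ be the stationary law of the same noisy rule on
$\Z/N\Z$, regarded as a law on periodic configurations. Then
\[
 \lim_{\eps\to0}\limsup_{N\to\infty}
 \left|\int f\,d\pi_{\eps,N}-\int f\,d\mu_*\right|=0.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The average $\nu=T^{-1}\sum_{t<T}\nu_0P_\eps^t$ satisfies
$\|\nu P_\eps-\nu\|_{\TV}\le1/T=o(\eps)$. Theorem~\ref{thm:main} applies for
any choice of $\nu_0$ depending on $\eps$, which gives (a).

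On a finite ring all transition probabilities are positive. Thus
$\pi_{\eps,N}$ is unique, and so it is rotation-invariant. Every weak limit
as $N\to\infty$ is a shift-invariant stationary measure of $P_\eps$.
Theorem~\ref{thm:main} gives (b).
\end{proof}

\begin{proposition}[a lower bound for the kink density]\label{prop:lower}
Under the hypotheses of Theorem~\ref{thm:main},
$\rho(\nu_\eps)/\eps\to\infty$.
\end{proposition}

\begin{proof}
As before, we may assume \eqref{eq:setting}, now with $\mu=\mu_*$. Fix $K$
and $\ell$. The kink density of $\eta_K$ is $\rho(\nu)+o(\eps)$. Count only
the tiles $\tJ$ within distance $\ell$ of a mark that has no other mark
within distance $2\ell$. Passing to the one-error process and letting
$\ell\to\infty$ gives
\[
 \liminf_{\eps\to0}\frac{\rho(\nu)}\eps
 \ge a\sum_{j=0}^{K-1}\int\#\{\text{kinks of }\eta^{[j]}\}\,d\mu_*.
\]
With probability $1/2$, the origin is not a cut of $F\eta$. By
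Lemma~\ref{lem:error}, the error then inserts a one into a sequence of
independent fair bits. It creates exactly two tiles $\tJ$, and the set $S$ of
Lemma~\ref{lem:separate} consists of the inserted one. By part (b) of that
lemma, both kinks are present as long as this one has descendants.
Lemma~\ref{lem:extinction} now bounds the last sum below by
$\sum_{j<K}1/(j+1)$. Let $K\to\infty$.
\end{proof}

\begin{remark}
Some lower bound on the error probabilities is necessary. If $g(0,0,0)=0$,
the point mass at $\zero$ is stationary for every $\eps$. The proof of
Theorem~\ref{thm:main} passes through weak limits and supplies no rate of
convergence.
\end{remark}

\section{\textbf{Open problems}}
\label{sec:problems}

The following questions mark the limits of the results proved above.

\begin{problem}[The limit without noise]\label{prob:noiseless}
Let $\nu_0$ be a nondegenerate Bernoulli measure. Do the Ces\`aro averages of
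$F^t\nu_0$ converge to $\mu_*$? Corollary~\ref{cor:time} requires
$\eps T\to\infty$. Our proof uses errors made at late times to exclude forced
bits, and has no substitute for them when $\eps=0$.
\end{problem}

\begin{problem}[The order of the kink density]
Is $\rho(\nu_\eps)$ of order $\eps^{1/2}$? This is what one expects if kinks
behave like annihilating random walks created in pairs at rate $\eps$.
Theorem~\ref{thm:main} and Proposition~\ref{prop:lower} show only that it
tends to zero more slowly than $\eps$.
\end{problem}

\begin{problem}[Uniqueness at fixed noise]
Does an admissible perturbation of small size have a unique stationary
measure? Our theorem shows that the shift-invariant ones are close to each
other on every fixed window.
\end{problem}

\begin{problem}[Related rules]
Determine the zero-noise limits of rules 122, 126, 146 and 182, in which
Grassberger observed similar kinks. For rule 126, taking differences of
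neighboring cells gives rule 18, but one error then flips two adjacent sites.
The argument for \eqref{eq:strict} does not cover such errors.
\end{problem}

\appendix
\section{\textbf{Verification of the transition table}}
\label{app:table}

Put $c=c_{i-1}$. If $\chi(c)=0$, then $\eta(c)=\eta(c+1)=0$. A tile $\tI$ or
$\tJ$ ending at $c-1$ therefore begins the word $100$, and its cut has state
$1$. If $\chi(c)\ne0$, then $\eta(c)=1$, and such a tile does not begin
$100$. Its cut has the same site $r$ as $c$. Thus $\tI$ preserves the state,
and $\tJ$ exchanges states $1$ and $2$. The cut of a tile $\tO$ has state $0$.
These observations give the middle columns of Table~\ref{tab:check}. The last
column follows by applying \eqref{eq:F} at the indicated sites.

\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\toprule
$\chi(c)$ & Tile $i$ & $c_i$ & $\chi(c_i)$ & Sites of $[c_i',c')$
 & Word of $F\eta$\\
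\midrule
$0$&$00$&$c-2$&$0$&$c-1,\ c$&$00$\\
$0$&$10$&$c-2$&$1$&$c-1,\ c$&$10$\\
$0$&$1$ &$c-1$&$1$&$c$&$1$\\
$1$&$00$&$c-2$&$0$&$c-1,\ c$&$10$\\
$1$&$10$&$c-2$&$1$&$c-1,\ c$&$00$\\
$1$&$1$ &$c-1$&$2$&$c-1,\ c$&$00$\\
$2$&$00$&$c-2$&$0$&$c-1$&$1$\\
$2$&$10$&$c-2$&$2$&$c-2,\ c-1$&$00$\\
$2$&$1$ &$c-1$&$1$&none&empty\\
\bottomrule
\end{tabular}
\caption{The nine cases of Lemma~\ref{lem:step}.}
\label{tab:check}
\end{table}

\begin{thebibliography}{99}

\bibitem{BNR1990}
N. Boccara, J. Nasser and M. Roger, \emph{Annihilation of defects during the
evolution of some one-dimensional class-3 deterministic cellular automata},
Europhys. Lett. \textbf{13} (1990), 489--494.

\bibitem{Einsiedler2005}
M. Einsiedler, \emph{Isomorphism and measure rigidity for algebraic actions
on zero-dimensional groups}, Monatsh. Math. \textbf{144} (2005), 39--69.

\bibitem{EN1992}
K. Eloranta and E. Nummelin, \emph{The kink of cellular automaton Rule 18
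performs a random walk}, J. Stat. Phys. \textbf{69} (1992), 1131--1136.

\bibitem{Glasner2003}
E. Glasner, \emph{Ergodic Theory via Joinings}, Math. Surveys Monogr. 101,
Amer. Math. Soc., 2003.

\bibitem{Grassberger1983}
P. Grassberger, \emph{New mechanism for deterministic diffusion},
Phys. Rev. A \textbf{28} (1983), 3666--3667.

\bibitem{Grassberger1984}
P. Grassberger, \emph{Chaos and diffusion in deterministic cellular
automata}, Physica D \textbf{10} (1984), 52--58.

\bibitem{HansonCrutchfield1992}
J. E. Hanson and J. P. Crutchfield, \emph{The attractor-basin portrait of a
cellular automaton}, J. Stat. Phys. \textbf{66} (1992), 1415--1462.

\bibitem{HMM2003}
B. Host, A. Maass and S. Mart\'inez, \emph{Uniform Bernoulli measure in
dynamics of permutative cellular automata with algebraic local rules},
Discrete Contin. Dyn. Syst. \textbf{9} (2003), 1423--1446.

\bibitem{Jen1990}
E. Jen, \emph{Aperiodicity in one-dimensional cellular automata},
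Physica D \textbf{45} (1990), 3--18.

\bibitem{Jen1991}
E. Jen, \emph{Exact solvability and quasiperiodicity of one-dimensional
cellular automata}, Nonlinearity \textbf{4} (1991), 251--276.

\bibitem{Kurka2003}
P. K\r{u}rka, \emph{Cellular automata with vanishing particles},
Fund. Inform. \textbf{58} (2003), 203--221.

\bibitem{Lind1984}
D. A. Lind, \emph{Applications of ergodic theory and sofic systems to
cellular automata}, Physica D \textbf{10} (1984), 36--44.

\bibitem{MST2019}
I. Marcovici, M. Sablik and S. Taati, \emph{Ergodicity of some classes of
cellular automata subject to noise}, Electron. J. Probab. \textbf{24} (2019),
no.~41.

\bibitem{MarsanSablikA}
H. Marsan and M. Sablik, \emph{Strong stochastic stability of cellular
automata}, arXiv:2403.19932.

\bibitem{MarsanSablikB}
H. Marsan and M. Sablik, \emph{Characterization of the set of zero-noise
limits measures of perturbed cellular automata}, arXiv:2412.04672.

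\bibitem{Rudolph1990}
D. J. Rudolph, \emph{$\times2$ and $\times3$ invariant measures and entropy},
Ergodic Theory Dynam. Systems \textbf{10} (1990), 395--406.

\bibitem{SabrieTorma2026}
E. Sabri\'e and I. T\"orm\"a, \emph{Limit dynamics of elementary cellular
automaton 18}, Ergodic Theory Dynam. Systems (2026),
doi:10.1017/etds.2026.10300.

\bibitem{Wolfram1983}
S. Wolfram, \emph{Statistical mechanics of cellular automata},
Rev. Mod. Phys. \textbf{55} (1983), 601--644.

\end{thebibliography}

\end{document}
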